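\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{Short Proofs for the Modified Stochastic Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the main theorems on Solan's modified stochastic game: the existence of a stationary equilibrium, the convergence of the max-min and min-max values, and the existence of a uniform $\ep$-equilibrium in strongly controllable games. The proofs write the modified payoff as a minimum of ordinary discounted payoffs. This representation also shows that the min-max value of the modified game is a semi-algebraic function of the discount factor.
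\end{abstract}

\section{Introduction}

In a stochastic game (Shapley, 1953) the players' actions determine both their stage payoffs and the law of the next state. Discounted games have stationary equilibria (Fink, 1964; Takahashi, 1964). Uniform $\ep$-equilibria, which serve all long horizons at once, exist when there are two players (Mertens and Neyman, 1981; Vieille, 2000a,b). The general case is open; see Neyman (2026), who obtains a weaker kind of long-run equilibrium when mixed actions are observed.

Extending his work on absorbing games (Solan, 1999), Solan (2017) introduced the \emph{modified game}, in which a player's discounted payoff is capped separately on each element of a partition of the states. He proved that this game has a stationary equilibrium, and that under suitable conditions its max-min and min-max values tend to those of the original game. From this he deduced that strongly controllable games have uniform $\ep$-equilibria. His existence proof uses occupation measures, the contractibility of monovex sets, and the Eilenberg--Montgomery theorem. His analysis of the values uses Markovian versions of the Mertens--Neyman strategies, crossing estimates, and bounds on the lengths of random runs.

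We reprove all these theorems, starting from one observation: the modified payoff is the minimum, over a vector of weights $\theta$, of an ordinary discounted payoff. Existence then follows from Fink's argument with $\theta$ as an extra coordinate. Both value theorems follow from an inequality for a single run and a maximum principle. The application does not need the value theorems at all, because there a change of weight is just a change of discount factor.

Several ingredients have precedents. Zahavy et al.\ (2021) treat a concave objective in a Markov decision process through an adversary who chooses the reward. Altman and Shwartz (2000) obtain stationary equilibria of constrained games by way of occupation measures. The closest recent existence results concern utilities that are concave in the occupation measure. Gemp et al.\ (2025) use a fixed point theorem for contractible sets. Barakat, Panageas, and Varvitsiotis (2026) use Brouwer's theorem and gradient domination, assuming differentiability, which the modified payoff lacks. Our proof needs none of these tools beyond the adversary.

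The maximum principle is in the spirit of Rosenberg and Sorin (2001), and the change of discount factor resembles the change of stage duration in Neyman (2013). In the application we keep Solan's dichotomy between staying in a set and leaving it, and the shape of his strategies, which go back to Vrieze and Thuijsman (1989). Monitoring a player's accumulated gains is also a known device (e.g., Simon, 2007). Solan outlines the incentive checks, and we give them in full. He also mentions, without details, another route through Solan and Vieille (2002).

Sections~\ref{s:model} and~\ref{s:def} contain the definitions. Equilibrium is treated in Section~\ref{s:eq}, the values in Section~\ref{s:val}, and the application in Section~\ref{s:app}. Section~\ref{s:disc} deals with semi-algebraicity.

\section{Stochastic Games: Notation and Known Facts}\label{s:model}

A stochastic game $\Gamma$ has finite sets of players $I$, of states $S$, and of actions $A^i(s)$, payoffs $u^i(s,a)\in[-1,1]$, and transitions $q(s,a)\in\Delta(S)$. Both $u^i$ and $q$ are extended multilinearly to mixed actions, and $p\cdot f$ stands for $\sum_s p(s)f(s)$. At stage $n\ge0$ the players, knowing the past and the state $s_n$, choose an action profile $a_n$. Strategies are behavior strategies. With $u^i_n:=u^i(s_n,a_n)$, set
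\[
\gamma^i_\lambda(s_0,\sigma):=\E_{s_0,\sigma}\Big[(1-\lambda)\sum_{n\ge0}\lambda^nu^i_n\Big],\qquad
\gamma^i_N(s_0,\sigma):=\E_{s_0,\sigma}\Big[\frac1N\sum_{n<N}u^i_n\Big].
\]
The discounted max-min and min-max values are
\[
\underline v^i_\lambda(s):=\max_{\sigma^i}\min_{\sigma^{-i}}\gamma^i_\lambda(s,\sigma),\qquad
\overline v^i_\lambda(s):=\min_{\sigma^{-i}}\max_{\sigma^i}\gamma^i_\lambda(s,\sigma).
\]
Like Solan, we take the following classical facts as given (see Neyman, 2003).
\begin{itemize}
\item[(F1)] As $\lambda\to1$ these values converge, to limits denoted $\underline v^i_1$ and $\overline v^i_1$. The function $\overline v^i_\lambda$ is the unique solution of Shapley's equation
\begin{equation}\label{e:shapley}
\overline v^i_\lambda(s)=\min_{y}\max_{a^i}\big[(1-\lambda)u^i(s,a^i,y)+\lambda\, q(s,a^i,y)\cdot\overline v^i_\lambda\big],
\end{equation}
where $y$ ranges over $\prod_{j\ne i}\Delta(A^j(s))$. By continuity, Eq.~\eqref{e:shapley} also holds for $\lambda=1$.
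\item[(F2)] For every $i$ and $\delta>0$ there are $\sigma^{-i}$ and $N_0$ such that $\gamma^i_N(s,\sigma^i,\sigma^{-i})\le\overline v^i_1(s)+\delta$ for all $s$, $\sigma^i$, and $N\ge N_0$. To \emph{punish} player $i$ is to switch to this profile.
\end{itemize}

\section{The Modified Game: Definition and Linearization}\label{s:def}

Each player $i$ is given a partition $\calD^i$ of $S$ and cut-offs $c^i(D)\in\mathbb R$, $D\in\calD^i$. Let $t_\lambda(s_0,\sigma;s,a):=(1-\lambda)\sum_n\lambda^n\prob_{s_0,\sigma}(s_n=s,a_n=a)$.

\begin{definition}[Solan, 2017]
The \emph{modified game} with initial state $s_0$ and discount factor $\lambda\in[0,1)$ has the strategies of $\Gamma$ and the payoffs
\[
\widehat\gamma^i_\lambda(s_0,\sigma):=\sum_{D\in\calD^i}\min\Big\{\sum_{s\in D,\,a}t_\lambda(s_0,\sigma;s,a)\,u^i(s,a),\ \sum_{s\in D,\,a}t_\lambda(s_0,\sigma;s,a)\,c^i(D)\Big\}.
\]
\end{definition}

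For $\theta\in\Theta^i:=[0,1]^{\calD^i}$ define
\[
u^i_\theta(s,a):=\theta(D)\,u^i(s,a)+(1-\theta(D))\,c^i(D),\qquad s\in D\in\calD^i,
\]
and let $\gamma^i_{\lambda,\theta}$ be the discounted payoff with stage payoff $u^i_\theta$. The minimum of two numbers is the least of their convex combinations, so
\begin{equation}\label{e:min}
\widehat\gamma^i_\lambda(s_0,\sigma)=\min_{\theta\in\Theta^i}\gamma^i_{\lambda,\theta}(s_0,\sigma).
\end{equation}

Theorems~\ref{t:eq}, \ref{t:val}, and~\ref{t:app} below are, respectively, Theorem~4.1, Theorems~6.8 and~7.3, and Theorem~10.6 of Solan (2017), in the numbering of the arXiv version.

\section{The Modified Game: Stationary Equilibrium}\label{s:eq}

\begin{theorem}\label{t:eq}
For every $s_0$, every $\lambda\in[0,1)$, and all partitions and cut-offs, the modified game has an equilibrium $x$ in stationary strategies. Moreover, there are $\theta^i\in\Theta^i$ such that the functions $w^i:=\gamma^i_{\lambda,\theta^i}(\cdot,x)$ satisfy $w^i(s_0)=\widehat\gamma^i_\lambda(s_0,x)$ and, for every $s\in S$,
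\begin{equation}\label{e:bellman}
w^i(s)=\max_{a^i}\big[(1-\lambda)u^i_{\theta^i}(s,a^i,x^{-i}(s))+\lambda\,q(s,a^i,x^{-i}(s))\cdot w^i\big].
\end{equation}
\end{theorem}

\begin{proof}
The pairs $(x,\theta)$, with $x$ a stationary profile and $\theta\in\prod_i\Theta^i$, form a compact convex set on which $w^i:=\gamma^i_{\lambda,\theta^i}(\cdot,x)$ is continuous. Map $(x,\theta)$ to the set of pairs $(y,\vartheta)$ such that, for all $i$ and $s$,
\begin{itemize}
\item $y^i(s)$ is supported by the actions that maximize the bracket in Eq.~\eqref{e:bellman};
\item $\vartheta^i$ minimizes the affine function $\vartheta^i\mapsto\gamma^i_{\lambda,\vartheta^i}(s_0,x)$ over $\Theta^i$.
\end{itemize}
This map has nonempty convex values and a closed graph, so by Kakutani's theorem it has a fixed point $(x,\theta)$. The average of the bracket under $x^i(s)$ is $w^i(s)$, so the first condition gives Eq.~\eqref{e:bellman}. The second gives $w^i(s_0)=\widehat\gamma^i_\lambda(s_0,x)$, by Eq.~\eqref{e:min}. Using Eq.~\eqref{e:min} and then iterating Eq.~\eqref{e:bellman}, we get for every strategy $\sigma^i$
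\[
\widehat\gamma^i_\lambda(s_0,\sigma^i,x^{-i})\le\gamma^i_{\lambda,\theta^i}(s_0,\sigma^i,x^{-i})\le w^i(s_0)=\widehat\gamma^i_\lambda(s_0,x).\qedhere
\]
\end{proof}

\section{The Modified Game: The Max-Min and Min-Max Values}\label{s:val}

Fix a player $i$, and omit his index from payoffs, values, partition, and cut-offs. We treat two cases together. In the \emph{max-min case}, $v_\lambda:=\underline v_\lambda$ and $\widehat v_\lambda(s):=\max_{\sigma^i}\min_{\sigma^{-i}}\widehat\gamma_\lambda(s,\sigma)$. In the \emph{min-max case}, $v_\lambda:=\overline v_\lambda$ and $\widehat v_\lambda(s):=\min_{\sigma^{-i}}\max_{\sigma^i}\widehat\gamma_\lambda(s,\sigma)$. In both, $v:=\lim_{\lambda\to1}v_\lambda$.

\subsection{Properties P and P$'$}

Let $\tau_0:=0$, and let $\tau_k$ be the stage at which the state changes its element of $\calD$ for the $k$th time ($\infty$ if there is no such stage). Let $Z$ be the number of these changes. A profile is \emph{$(\zeta,\ep)$-slow} at $s_0$ if there is an event $E$ with $\prob(E)\ge1-\ep$ and $\E[Z\mathbf 1_E]\le\zeta$. Markov's inequality then gives $\prob(\tau_K<\infty)\le\ep+\zeta/K$.

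\begin{definition}
In the max-min case, $\calD$ has \emph{Property P} if there is $\zeta$ such that for every $\ep>0$ there are $\lambda_0<1$ and a strategy $\sigma^i$ as follows. The strategy starts afresh at each $\tau_k$. For all $s_0$ and $\sigma^{-i}$, the profile $\sigma=(\sigma^i,\sigma^{-i})$ is $(\zeta,\ep)$-slow, and $\gamma_\lambda(s_0,\sigma)\ge v(s_0)-\ep$ for all $\lambda>\lambda_0$.

In the min-max case, $\calD$ has \emph{Property P$'$} if there is $\zeta$ such that for every $\ep>0$ there is $N_0$ as follows. For all $s_0$ and $\sigma^{-i}$, some reply $\sigma^i$ makes the profile $(\zeta,\ep)$-slow and satisfies, for every bounded stopping time $\tau\le\tau_1$,
\[
\text{(a)}\ \ \E[v(s_\tau)]\ge v(s_0)-\ep,\qquad
\text{(b)}\ \ \E\Big[\sum_{n<\tau}(u_n-v(s_0)+\ep)\Big]\ge-2N_0.
\]
Conditions (a) and (b) must also hold in the continuation from each $\tau_k$.
\end{definition}

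These are Solan's Definitions~6.2 and~7.2 with the clauses that we do not need removed. In place of (b) he requires the average payoff up to $\tau$ to be at least $v(s_0)-\ep$ whenever $\E[\tau]\ge N_0$. This implies (b), which is trivial when $\E[\tau]<N_0$.

\subsection{Convergence of the Values}

\begin{theorem}\label{t:val}
Suppose that $\calD$ has Property P in the max-min case, or Property P$'$ in the min-max case, and that $c(D)\ge v(s)$ whenever $s\in D\in\calD$. Then $\lim_{\lambda\to1}\widehat v_\lambda(s)=v(s)$ for every $s\in S$.
\end{theorem}

Lowering to $1$ the cut-offs that exceed $1$ does not change $\widehat\gamma_\lambda$, so we assume $|u_\theta|\le1$. Let $T$ be the first stage with $v(s_T)\ne v(s_0)$. For a stopping time $R$ put
\[
J_\theta(R):=\E\Big[(1-\lambda)\sum_{n<R}\lambda^nu_\theta(s_n,a_n)+\lambda^Rv(s_R)\Big],\qquad \lambda^\infty:=0.
\]

\begin{lemma}\label{l:run}
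Let $\delta>0$. Under the hypotheses of Theorem~\ref{t:val}, for all $\lambda$ close to $1$ player $i$ can ensure that $J_\theta(T)\ge v(s_0)-\delta$ for all $\theta$. In the max-min case he does so with one strategy, and in the min-max case with a reply to each $\sigma^{-i}$.
\end{lemma}

\begin{proof}
Use the strategy given by Property P or P$'$ for a small $\ep$, and let $R:=\tau_1\wedge T$. We claim that for $\lambda$ close to $1$,
\begin{equation}\label{e:run}
\E\Big[(1-\lambda)\sum_{n<R}\lambda^nf_n+\lambda^Rv(s_R)\Big]\ge v(s_0)-3\ep
\end{equation}
both for $f_n=u_n$ and for $f_n=v(s_0)$.

Under Property P, the other players could switch at any stopping time $\tau$ to a profile that holds player $i$ to $v_\lambda(s_\tau)$. Hence
\[
\E\Big[(1-\lambda)\sum_{n<\tau}\lambda^nu_n+\lambda^\tau v_\lambda(s_\tau)\Big]\ge v(s_0)-\ep\qquad(\lambda>\lambda_0).
\]
Taking $\tau=R$ gives Eq.~\eqref{e:run} for $f_n=u_n$. Taking $\tau$ bounded and letting $\lambda\to1$ gives (a).

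So (a) holds in both cases. Average it over $\tau=R\wedge m$, $m\ge0$, with weights $(1-\lambda)\lambda^m$. Since $v(s_n)=v(s_0)$ for $n<R$, this gives Eq.~\eqref{e:run} for $f_n=v(s_0)$, with $\ep$ in place of $3\ep$.

Under Property P$'$, average (b) over $\tau=R\wedge(m+1)$ with the same weights. This gives $\E[\sum_{n<R}\lambda^n(u_n-v(s_0)+\ep)]\ge-2N_0$. Replacing $f_n=v(s_0)$ by $f_n=u_n$ therefore costs at most $\ep+2N_0(1-\lambda)$, and the claim follows.

Before $R$, the payoff $u_\theta$ is a fixed convex combination of $u_n$ and a cut-off that is at least $v(s_0)$. Thus $J_\theta(\tau_1\wedge T)\ge v(s_0)-3\ep$. The same argument applies from each $\tau_k<T$, so $J_\theta(\tau_{k+1}\wedge T)\ge J_\theta(\tau_k\wedge T)-3\ep$. Consequently
\[
J_\theta(T)\ge J_\theta(\tau_K\wedge T)-2\prob(\tau_K<\infty)\ge v(s_0)-3K\ep-2\ep-2\zeta/K.
\]
Choose $K$ large and then $\ep$ small.
\end{proof}

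\begin{proof}[Proof of Theorem~\ref{t:val}]
We have $\widehat v_\lambda\le v_\lambda$. If the theorem fails, then along some sequence $\lambda\to1$ the difference $v-\widehat v_\lambda$ converges to a function $\varphi$ with a positive maximum. Among the maximizers of $\varphi$, let $s_0$ be one at which $v$ is largest.

Let player $i$ follow Lemma~\ref{l:run} until $T$, with $\delta\to0$ along the sequence. From $T$ on he plays a max-min strategy of the modified game at $s_T$ or, in the min-max case, a best reply in that game. Let the others hold him to $\widehat v_\lambda(s_0)$. For every $\theta$, his continuation payoff $\gamma_{\lambda,\theta}$ from $T$ is at least $\widehat v_\lambda(s_T)$. So Eq.~\eqref{e:min} yields
\[
\widehat v_\lambda(s_0)\ge v(s_0)-\delta-\E\big[\lambda^T(v-\widehat v_\lambda)(s_T)\big].
\]
Along a subsequence, $p(s):=\lim\E[\lambda^T\mathbf 1_{\{s_T=s\}}]$ exists for every $s$, and $\varphi(s_0)\le p\cdot\varphi$. Hence $p$ has total mass $1$ and is supported by maximizers of $\varphi$. By the definition of $T$ and the choice of $s_0$, we have $v<v(s_0)$ on this support. Since $\E[\lambda^T]\to1$, it follows that $J_\theta(T)\to p\cdot v<v(s_0)$, contradicting Lemma~\ref{l:run}.
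\end{proof}

\begin{remark}
If $\calD$ is the partition into level sets of $v$, then $\tau_1=T$. The proof then ends after one run, and neither restarting nor slowness is used.
\end{remark}

\section{Application: Strongly Controllable Games}\label{s:app}

From now on $v$ is the vector $(\overline v^j_1)_{j\in I}$, and inequalities between vectors are coordinatewise. A state $s$ \emph{leads to} $s'$ if some profile takes the play from $s$ to $s'$ almost surely, without leaving the level set of $v$ that contains $s$. Let $\calD^*$ be the partition into classes of states that lead to each other.

\begin{definition}
The game is \emph{strongly controllable} if every $D\in\calD^*$ is of one of two kinds. Either $D$ is \emph{closed}, meaning that the play cannot leave it. Or there are a state $s_D\in D$, a player $i_D$, and distinct actions $\widetilde a,\widehat a\in A^{i_D}(s_D)$ such that the play can leave $D$ only when $i_D$ plays $\widetilde a$ at $s_D$.\footnote{The second action $\widehat a$ is implicit in Solan's definition, and is used in Step~3 of his proof. Without it, adding a player with a single action would make every absorbing game strongly controllable.}
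\end{definition}

A profile is a \emph{uniform $\ep$-equilibrium} if it is an $\ep$-equilibrium at every initial state, for $\gamma_N$ with all large $N$ and for $\gamma_\lambda$ with all $\lambda$ close to $1$.

\begin{theorem}\label{t:app}
A strongly controllable game has a uniform $\ep$-equilibrium for every $\ep>0$.
\end{theorem}

Call $F\subseteq S$ \emph{communicating} if any state of $F$ can be reached from any other with positive probability, using pure action profiles that surely keep the play in $F$. Following shortest paths, we then obtain for each target $s^*\in F$ a pure stationary profile $z_{s^*}$ that reaches $s^*$ almost surely within $F$. So a communicating subset of a level set lies in one element of $\calD^*$.

Conversely, each $D\in\calD^*$ is communicating, as Solan observes (his Lemma~10.4). Indeed, let $\sigma$ lead from $s\in D$ to $s'\in D$, and let $s''$ be visited on the way with positive probability. Then $s''$ leads to $s'$. Also $s'$ leads to $s''$, by going repeatedly to $s$ and following $\sigma$. So $\sigma$ stays in $D$ until it reaches $s'$.

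If $D$ is closed, choose $s_D\in D$ arbitrarily. Otherwise, for a mixed action profile $y$ of the players other than $i_D$ at $s_D$, let $r(y)$ be the mass of $S\setminus D$ under $q(s_D,\widetilde a,y)$. When $r(y)>0$, the \emph{exit distribution} $p_y$ is $q(s_D,\widetilde a,y)$ conditioned on $S\setminus D$.

\bigskip
\noindent\textbf{Step 1:} Every $D\in\calD^*$ satisfies one of the following conditions.
\begin{itemize}
\item[(A)] There are a stationary profile $x$ and a distribution $\mu\in\Delta(D)$, invariant under $x$, such that $g(D):=\sum_s\mu(s)u(s,x(s))\ge v(D)$ and
\begin{equation}\label{e:safe}
q(s_D,a^j,x^{-j}(s_D))\cdot v^j\le v^j(D)\qquad\text{for all } j \text{ and } a^j.
\end{equation}
\item[(B)] Some limit $p_D$ of exit distributions satisfies $p_D\cdot v\ge v(D)$.
\end{itemize}

Make every state $s\notin D$ absorbing with payoff $v(s)$. Apply Theorem~\ref{t:eq} to this game, with initial state $s_D$, the partition into $D$ and singletons, and cut-offs $v$. We obtain $x_\lambda$, $\theta_\lambda$, and $w_\lambda$, with $w_\lambda=v$ outside $D$.

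We first show that $w_\lambda\ge v-o(1)$. Fix a player $j$ and omit his index. For $\lambda>0$ put
\[
\beta:=\lambda+\theta_\lambda(D)(1-\lambda),\qquad \lambda':=\lambda/\beta\in[\lambda,1],\qquad \rho:=\|\overline v_{\lambda'}-v\|_\infty,
\]
where $\overline v_{\lambda'}$ refers to the original game. Then $\rho\to0$ as $\lambda\to1$. Let $m:=\max_s(\overline v_{\lambda'}-w_\lambda)(s)$. If this maximum is attained outside $D$, then $m\le\rho$. If it is attained at $s\in D$, then Eqs.~\eqref{e:bellman} and~\eqref{e:shapley} give, with $u$ and $q$ evaluated at $(s,a^j,x^{-j}_\lambda(s))$,
\begin{align*}
w_\lambda(s)+\lambda m&\ge\beta\max_{a^j}\big[(1-\lambda')u+\lambda'q\cdot\overline v_{\lambda'}\big]+(1-\beta)v(s)\\
&\ge\beta\,\overline v_{\lambda'}(s)+(1-\beta)v(s)\ \ge\ \overline v_{\lambda'}(s)-(1-\lambda)\rho,
\end{align*}
and again $m\le\rho$. Thus $w_\lambda\ge v-2\rho$.

Let $\mu_\lambda(s):=\sum_at_\lambda(s_D,x_\lambda;s,a)$, and take a sequence $\lambda\to1$ along which $(x_\lambda,\mu_\lambda,w_\lambda)\to(x,\mu,w)$. Since $w^j_\lambda(s_D)$ is the modified payoff, for every $j$ we have
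\[
v^j(D)\le w^j(s_D)=\min\Big\{\sum_{s\in D}\mu(s)u^j(s,x(s)),\ \mu(D)v^j(D)\Big\}+\sum_{s\notin D}\mu(s)v^j(s).
\]
If $\mu(D)<1$, then $p_D:=\mu(\cdot\mid S\setminus D)$ satisfies $p_D\cdot v\ge v(D)$. It is the limit of $\mu_\lambda(\cdot\mid S\setminus D)$, which is the exit distribution of $x_\lambda^{-i_D}(s_D)$. So (B) holds.

If $\mu(D)=1$, then $g(D)\ge v(D)=w(s_D)$. Letting $\lambda\to1$ in Eq.~\eqref{e:bellman} and using $w\ge v$ gives Eq.~\eqref{e:safe}. Finally, $\mu_\lambda=(1-\lambda)\mathbf 1_{s_D}+\lambda\mu_\lambda Q_\lambda$, where $Q_\lambda$ is the transition matrix under $x_\lambda$, so $\mu$ is invariant under $x$. So (A) holds.

\bigskip
\noindent\textbf{Step 2:} The equilibrium payoff.

Call $D$ a \emph{staying set} if (A) holds, and a \emph{leaving set} otherwise. Consider the Markov chain on $S$ that stops in staying sets and jumps according to $p_D$ from each state of a leaving set $D$.

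This chain stops almost surely. Otherwise it has a recurrent class $C$ made of states in leaving sets. By (B) each $v^j$ is subharmonic, hence constant on $C$. So the union $F$ of the elements of $\calD^*$ that meet $C$ lies in a level set. Each $p_D$ is a convex combination of exit distributions of pure profiles, because every $p_y$ is. Hence each state of $\supp p_D$ is reached from $s_D$ with positive probability by a pure profile that keeps the play in $D\cup\supp p_D$. It follows that $F$ is communicating, so it is a single element $D$. This contradicts $p_D(D)=0$.

Let $g(s)$ be the expectation of $g(D)$, where $D$ is the set in which the chain started at $s$ stops. Then $g$ is constant on each element of $\calD^*$. On leaving sets $g(D)=p_D\cdot g$, and $g\ge v$ everywhere by (A) and (B).

Let $e(s)\in[0,2]$ be the infimum of the numbers $\ep>0$ for which there are $\sigma$ and $N_0$ such that
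\begin{equation}\label{e:err}
\gamma^j_N(s,\sigma)\ge g^j(s)-\ep,\qquad\gamma^j_N(s,\sigma'^j,\sigma^{-j})\le g^j(s)+\ep
\end{equation}
for all $j$, $\sigma'^j$, and $N\ge N_0$. Steps 3 and 4 show that $e=0$ on staying sets and $e\le p_D\cdot e$ on each leaving set $D$. Since the chain stops, $e\equiv0$. This proves the theorem: $\gamma_\lambda=\sum_N(1-\lambda)^2N\lambda^{N-1}\gamma_N$, and the weight of the horizons $N<N_0$ vanishes as $\lambda\to1$.

In both steps $\delta\in(0,1)$ is fixed and $i:=i_D$. The constants in $O(\delta)$ depend only on the game. A term $O(1)$ may depend on $\delta$, but not on $N$ or on the deviation.

\bigskip
\noindent\textbf{Step 3:} $e=0$ on a staying set $D$.

Call a mixed action profile $\alpha$ at $s\in D$ \emph{safe} if $q(s,a^j,\alpha^{-j})\cdot v^j\le v^j(D)+O(\delta)$ for all $j$ and $a^j$. This is automatic when $s\ne s_D$ or $D$ is closed, and $x(s_D)$ is safe by Eq.~\eqref{e:safe}. If $D$ is not closed and $s^*\neq s_D$, we make $z_{s^*}$ safe by replacing the profile $a:=z_{s^*}(s_D)$ as follows.
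\begin{itemize}
\item If $a^i\ne\widetilde a$, player $i$ plays $a^i$ and each $j\ne i$ plays $(1-\delta)x^j(s_D)+\delta a^j$. Only player $i$ can cause an exit, and he faces nearly $x^{-i}(s_D)$.
\item If $a^i=\widetilde a$, player $i$ plays $(1-\delta)\widehat a+\delta\widetilde a$ and the others play $a^{-i}$. Player $i$ cannot cause an exit, and any other player can do so with probability at most $\delta$.
\end{itemize}
The play stays in $D$ and $a$ has positive probability, so $s^*$ is still reached almost surely.

The \emph{plan} goes cyclically through the states $s^*\in\supp\mu$: travel to $s^*$, then play $x$ for $\lceil K\mu(s^*)\rceil$ stages. It never leaves $D$ and prescribes only safe profiles. Expected travel times are bounded independently of $K$, and $\mu$ is invariant. So the long-run average payoff $g_K$ of the plan tends to $g(D)$ as $K\to\infty$. Fix $K$ with $\|g_K-g(D)\|_\infty\le\delta$.

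Under the plan, the position $\xi_n$, consisting of the state, the target, and the clock, is a finite Markov chain with one recurrent class. Hence there are functions $b^j$ that solve the Poisson equation
\[
g^j_K+b^j(\xi_n)=\E[u^j_n+b^j(\xi_{n+1})\mid\xi_n].
\]
Set $b^j:=0$ off the plan, and let
\[
d^j_n:=\E[u^j_n+b^j(\xi_{n+1})\mid\xi_n,a^j_n]-b^j(\xi_n)-g^j_K,
\]
computed as if the players other than $j$ follow the plan. Player $j$ \emph{fails} at stage $n$ if his action has probability $0$ under the plan, or if $\sum_{m\le n}d^j_m>\delta n+M$. The players follow the plan up to the first stage $\tau$ at which someone fails, and then punish the failing player with the lowest index.

If player $j$ conforms, the $d^j_n$ are bounded martingale differences, whatever the others do. By the Azuma--Hoeffding inequality and a union bound over $n$, we can choose $M$ so that the probability that some conforming player fails is always less than $\delta$. This gives the first inequality in Eq.~\eqref{e:err} with $\ep=O(\delta)$.

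Now let player $j$ deviate. The terms $b^j$ telescope, so
\[
\E\Big[\sum_{n\le\tau,\ n<N}(u^j_n-g^j_K)\Big]=\E\Big[\sum_{n\le\tau,\ n<N}d^j_n\Big]+O(1)\le\delta N+O(1).
\]
Let $B_n$ be the event that $\tau\ge n$ and $j$ fails at stage $n$. It is determined by the history at stage $n$ and by $a^j_n$. By safety,
\[
\E[v^j(s_{n+1})\mid B_n]\le v^j(D)+O(\delta)\le g^j(D)+O(\delta)
\]
whenever $B_n$ has positive probability. Outside an event of probability $\delta$, either $\tau=\infty$, or some $B_n$ occurs and $j$ is punished. By (F2), the expected sum of $u^j_n-g^j(D)$ over $\tau<n<N$ is at most $O(\delta)N+O(1)$. So $e=O(\delta)$ on $D$, and $\delta$ is arbitrary.

\bigskip
\noindent\textbf{Step 4:} $e\le p_D\cdot e$ on a leaving set $D$.

For each state $s'$, fix a profile $\sigma_{s'}$ that satisfies Eq.~\eqref{e:err} at $s'$ with $\ep=e(s')+\delta$. Choose $y$ with $r:=r(y)>0$ and $\|p_y-p_D\|_1\le\delta$. Let $\eta\in(0,\delta/2]$ be small and let $K:=\lceil3/(\delta r\eta)\rceil$.

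In $D\setminus\{s_D\}$ the players follow the pure profile $z_{s_D}$. At $s_D$, player $i$ plays $(1-\eta)\widehat a+\eta\widetilde a$ and the others play $y$. For $j\ne i$, let $a^j(k)$ be the action of $j$ at the $k$th visit to $s_D$, and put
\[
X^j_k:=\eta\sum_{l\le k}\big(\mathbf 1_{a^j(l)}-y^j\big)\in\mathbb R^{A^j(s_D)}.
\]
This phase ends as soon as one of the following happens, listed by priority.
\begin{enumerate}
\item The play leaves $D$ for a state $s'$. The players switch to $\sigma_{s'}$.
\item A player departs from $z_{s_D}$ outside $s_D$, or a player $j\ne i$ has $\|X^j_k\|_1>\delta$. That player is punished, with ties broken by index.
\item The $K$th visit to $s_D$ is over. Player $i$ is punished.
\end{enumerate}
The expected length of the phase is $O(1)$ under any deviation. If $j\ne i$ conforms, each coordinate of $X^j$ is a martingale with variance at most $K\eta^2$, which tends to $0$ with $\eta$. By Kolmogorov's inequality, for small $\eta$ the probability that rule 2 catches a conforming player is always at most $\delta$.

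Suppose that at most one player deviates. Let $\nu$ be the number of visits to $s_D$ in the phase, let $\pi(s')$ be the probability that the phase ends with an exit to $s'$, and let $|\pi|:=\sum_{s'}\pi(s')$. If all players $j\ne i$ conform, then $\pi$ is a multiple of $p_y$. If nobody deviates, the multiple is $\eta r\E[\nu]$. If $j\ne i$ deviates, then on $S\setminus D$
\[
\pi=\E\Big[\sum_{k\le\nu}\eta\,q(s_D,\widetilde a,a^j(k),y^{-j})\Big]=\eta r\E[\nu]\,p_y+\sum_{a^j}\E[X^j_\nu(a^j)]\,q(s_D,\widetilde a,a^j,y^{-j}).
\]
The last sum has $\ell_1$-norm at most $\E\|X^j_\nu\|_1\le\delta+2\eta\le2\delta$.

Thus in all cases $\|\pi-|\pi|p_D\|_1=O(\delta)$. Moreover, if player $i$ conforms, then $\eta r\E[\nu]\le3$, so $\prob(\nu=K)\le\delta$. Hence, outside an event of probability $2\delta$, the phase ends with an exit or with the punishment of the deviator, starting in $D$.

For large $N$, a deviating player $j$ therefore gets at most
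\[
|\pi|\,p_D\cdot(g^j+e)+(1-|\pi|)\,v^j(D)+O(\delta)\le g^j(D)+p_D\cdot e+O(\delta).
\]
If nobody deviates, then $|\pi|\ge1-2\delta$, and each player $j$ gets at least $g^j(D)-p_D\cdot e-O(\delta)$. Letting $\delta\to0$ completes Step 4 and the proof of Theorem~\ref{t:app}.\qed

\section{Discussion and an Open Problem}\label{s:disc}

Solan (2017) ends by asking whether the max-min and min-max values of the modified game are semi-algebraic in $\lambda$, for arbitrary partitions and cut-offs. Eq.~\eqref{e:min} answers the question for the min-max value. Let $\overline v^i_{\lambda,\theta}$ be the discounted min-max value with stage payoff $u^i_\theta$.

\begin{proposition}
The min-max value of player $i$ in the modified game equals $\min_{\theta\in\Theta^i}\overline v^i_{\lambda,\theta}(s_0)$. In particular, it is semi-algebraic in $\lambda$ and converges as $\lambda\to1$.
\end{proposition}

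\begin{proof}
Fix $\sigma^{-i}$. As $\sigma^i$ varies, the vectors $t_\lambda(s_0,\sigma;\cdot)$ form a compact set, which is convex by Kuhn's theorem. The payoff $\gamma^i_{\lambda,\theta}$ is affine in this vector and affine in $\theta$. By the minimax theorem,
\[
\max_{\sigma^i}\min_\theta\gamma^i_{\lambda,\theta}(s_0,\sigma)=\min_\theta\max_{\sigma^i}\gamma^i_{\lambda,\theta}(s_0,\sigma).
\]
Minimizing over $\sigma^{-i}$ and exchanging the two minima gives the formula. By Eq.~\eqref{e:shapley} and the Tarski--Seidenberg theorem, the resulting function of $\lambda$ is semi-algebraic. It is bounded, so it converges.
\end{proof}

For the max-min value, player $i$ must commit to one strategy against both $\theta$ and $\sigma^{-i}$. The exchange above is then unavailable, and we leave that half of the question open.

\end{document}
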